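# The phase transition of the Minority Game with real market histories

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Minority Game, $N$ agents repeatedly try to be on the minority side, using random look-up tables that read the last $M$ outcomes. Simulations show a transition from an unpredictable to a predictable market as $\alpha=2^M/N$ increases. The critical value ($\alpha_c\approx0.3374$ for two tables per agent) was computed by the replica method for a simplified game, with a linear payoff and with the history replaced by noise.

We prove that the transition occurs at this value for the game with its real history and its original sign payoff, when the agents learn slowly by the logit rule and a vanishing fraction of the traders bid at random. Below $\alpha_c$, every word of length $M+1$ has limiting frequency exactly $2^{-M-1}$. Above $\alpha_c$, this fails. A finite-horizon version of the transition holds without random traders. The proofs combine a convex potential, an entropy inequality for the history and a cancellation of third cumulants.

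## 1. Introduction

### 1.1. A brief overview of the Minority Game

The Minority Game was introduced by Challet and Zhang [11] as a simplification of Arthur's El Farol problem [2]. In each round, $N$ agents bid $+1$ or $-1$, and the side chosen by fewer of them wins. The *history* is the list of the last $M$ winning sides, and a *strategy* assigns a bid to each of the $P=2^M$ histories. Every agent holds $S$ random strategies, records how often each would have won, and favours those with high scores.

Savit, Manuca and Riolo [20] found numerically that the game is governed by $\alpha=P/N$. For small $\alpha$, each history is followed equally often by both outcomes. For large $\alpha$, the history predicts the outcome. Challet and Marsili [7] identified this change as a phase transition.

The critical point was computed with replicas by Challet, Marsili and Zecchina [9, 17], and with generating functionals by Heimel and Coolen [14]. These calculations are not rigorous, and they change the game in two ways. The payoff is made linear in the total bid, whereas the original payoff depends only on its sign. Moreover, following Cavagna [4], the history is replaced by a *fake* one, drawn uniformly and independently in each round.

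### 1.2. Real market histories

The real history is a walk on the de Bruijn graph whose transition probabilities depend on its own past. Challet and Marsili [8] studied this walk. Their simulations indicate that histories are uniformly distributed below $\alpha_c$ and not above it, and they extended the replica calculation using a law for the history frequencies fitted to numerical data. Coolen [12] derived closed equations for real histories by generating functionals.

The two kinds of history need not give the same results even below $\alpha_c$: for deterministic agents, Ho, Man, Chow and Chau [15] found different volatilities numerically. We are not aware of a proof of the phase transition with real histories, for either payoff.

### 1.3. Our contribution

We locate the transition for real histories, the sign payoff and every $S\ge2$ (Theorem 2.2). Below the transition, we also prove that real and fake histories lead to the same mixed strategies and the same volatility, to leading order (Theorem 2.4).

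The agents use the logit rule of [5] with a small constant learning rate. In the results for infinite time, the market also contains noise traders, as in [10], whose number may be $o(N)$. Theorem 2.5 needs no noise traders. We do not treat the deterministic choice rule or the case $\alpha=\alpha_c$. Our lower bounds above $\alpha_c$ tend to zero with $N$, whereas simulations suggest a predictability of order one.

The constant $\alpha_c$ is the threshold for the existence of mixed strategies that give mean bid zero after every history. This interpretation goes back to [9, 10], and we make it rigorous with a theorem of Oymak and Tropp [18]. Two difficulties then remain.

First, the real history might avoid the places where the mean bid is large. We show that avoiding them costs entropy, and therefore forces biased outcomes elsewhere.

Second, the sign payoff responds to the median of the total bid, while the natural potential involves its mean. The resulting error is generally too large for our purpose. We reduce it by showing that the skewness of the bid is small for most histories, whatever the mixed strategies are.

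### 1.4. Some notation and conventions

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\mathrm{KL}$ for relative entropy. The simplex of probability vectors in $\mathbb R^S$ is $\Delta$, and an element of $\Delta^N$ is a *profile*.

"With high probability" (w.h.p.) refers to the random strategies, as $N\to\infty$. Except in Appendix A, the symbols $\mathbb P$, $\mathbb E$ and "almost surely" refer to the play of the game for fixed strategies. The positive constants $c,C$ depend only on $S$ and $\alpha$ and may change from line to line. We always take $N$ sufficiently large.

### 1.5. Plan of the paper

Section 2 contains the model and the results. Theorem 2.2 is proved in Section 3, and Theorems 2.4 and 2.5 in Section 4. Appendix A treats the geometry of the random strategies, and Appendix B proves a normal approximation.

## 2. Model and main results

Fix $S\geq2$, and let $\mathcal H=\{-1,1\}^M$ and $P=2^M$. The *table* $\mathbf a=(a^\mu_{is})$ is a $P\times NS$ matrix of independent uniform signs. Its entry $a_{is}^\mu$ is the bid that strategy $s$ of agent $i$ prescribes after history $\mu$. We let $N\to\infty$ along a sequence such that

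**(A)** $P/N\to\alpha\in(0,\infty)$.

There are $L$ noise traders, where $0\le L\le N$ and $N+L$ is odd. The learning rate is $\gamma>0$. An initial condition consists of a history $\mu_0=(X_{1-M},\dots,X_0)$ and scores $U(0)\in\mathbb R^{NS}$.

In round $t\ge0$, the agents choose independently, agent $i$ using strategy $s$ with probability
$$\pi_{is}(t)=\frac{e^{\gamma U_{is}(t)}}{\sum_{s'}e^{\gamma U_{is'}(t)}}.$$
The noise traders bid independent uniform signs. With $A_t$ the sum of all the bids, we set
$$X_{t+1}=-\operatorname{sgn}A_t,\qquad U_{is}(t+1)=U_{is}(t)+a_{is}^{\mu_t}X_{t+1},\qquad \mu_{t+1}=(X_{t+2-M},\dots,X_{t+1}).$$
The game of [11] corresponds to $L=0$ and $\gamma=\infty$.

Let $n_t(\mu)$ count the times $0\le r<t$ with $\mu_r=\mu$, and let $n_t(\mu,x)$ count those for which also $X_{r+1}=x$. Put
$$D^\mu(t)=n_t(\mu,1)-n_t(\mu,-1),$$
so that $U(t)=U(0)+\mathbf a^{\mathsf T}D(t)$. The *predictability* is
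$$\theta_t=\frac{\|D(t)\|_1}{t}=\max_{f:\mathcal H\to\{-1,1\}}\ \frac1t\sum_{r<t}f(\mu_r)X_{r+1}.$$
It is the average gain of the best of all $2^P$ possible strategies. Finally, with $g$ a standard Gaussian vector in $\mathbb R^S$, define
$$\alpha_c=\max_{\lambda\ge0}\ \mathbb E\max_{p\in\Delta}\bigl(2\lambda\langle g,p\rangle-\lambda^2\|p\|^2\bigr).\tag{2.1}$$

**Example 2.1.** Let $S=2$ and let $\xi$ be a standard Gaussian variable. Substituting $\lambda=\sqrt2z$ in (2.1) gives
$$\alpha_c=\max_{z\ge0}\bigl(1-z^2-\mathbb E(|\xi|-z)_+^2\bigr).$$
The maximiser solves $z=\mathbb E(|\xi|-z)_+$, so $z\approx0.4363$ and $\alpha_c=\operatorname{erf}(z/\sqrt2)\approx0.3374$. This is the value found in [9].

The first two theorems assume that

**(N)** $N^{3/4}\le L\le N$.

**Theorem 2.2.** *Assume (A). There is $c>0$ such that, w.h.p., the following hold for every $L$ satisfying (N) and every initial condition.*

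*(i) If $\alpha<\alpha_c$ and $\gamma\le c\sqrt L/(N^2\log N)$, then almost surely, for all $\mu\in\mathcal H$ and $x=\pm1$,*
$$n_t(\mu,x)=2^{-M-1}t+O(\log t)\qquad\text{as }t\to\infty.$$
*In particular, $\theta_t\to0$.*

*(ii) If $\alpha>\alpha_c$ and $\gamma\le c\sqrt L/(N\log N)$, then almost surely*
$$\liminf_{t\to\infty}\theta_t\ge c\sqrt{L/N}\,(\log N)^{-3/2}.$$
*If moreover $\alpha<2\alpha_c$, then almost surely $\liminf_{t}\max_\mu|n_t(\mu)/t-1/P|>0$.*

The constant implicit in $O(\log t)$ may depend on all the parameters. Both conditions on $\gamma$ hold when $\gamma\le N^{-2}$.

**Remark 2.3.** Equidistribution in (i) does not extend to words of every length. The proof gives $\sup_t\mathbb E\|D(t)\|<\infty$, so $\mathbb E|X_{t+1}+\dots+X_{t+\ell}|$ is bounded uniformly in $t$ and $\ell$. Almost sure equidistribution of the words of length $\ell$ would make its time average of order $\sqrt\ell$.

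The next theorem confirms Cavagna's observation [4] in the regime of slow learning below $\alpha_c$. The time average of $\mathbb EA_t^2$ is called the volatility.

**Theorem 2.4.** *Assume (A) with $\alpha<\alpha_c$, and (N). Let $U(0)=0$ and $\gamma=o\bigl(\sqrt L/(N^2\log N)\bigr)$. Then, w.h.p., there is a unique profile $\pi^*$ of maximal entropy subject to $\mathbf a\pi^*=0$, and*
$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\Bigl(\mathbb E\|\pi(t)-\pi^*\|^2+\bigl|\mathbb EA_t^2-(L+N-\|\pi^*\|^2)\bigr|\Bigr)=o(N).$$
*The same holds, with the same $\pi^*$, for fake histories.*

The last theorem allows $L=0$. Let
$$h_T=\log2-\frac1T\,\mathrm{Entropy}(X_1,\dots,X_T),$$
which vanishes exactly when the outcomes are fair coin tosses.

**Theorem 2.5.** *Assume (A). There are $c,C>0$ such that, w.h.p., the following hold for $U(0)=0$, every $0\le L\le N$, every $\gamma$ with $1/N\le\gamma\le c/(\sqrt N\log N)$, and $T=\lfloor\gamma^{-2}\rfloor$.*

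*(i) If $\alpha<\alpha_c$, then $h_T\le C\gamma\sqrt N$.*

*(ii) If $\alpha>\alpha_c$, then $h_T\ge c/\log N$.*

**Remark 2.6.** One round moves a mean bid by $O(\gamma N)$, while bids fluctuate on the scale $\sqrt N$. Thus $\gamma\sqrt N$ is the dimensionless learning rate. Theorem 2.5 separates the two phases as soon as this rate is $o(1/\log N)$.

## 3. Proof of Theorem 2.2

### 3.1. Preliminary results

Given a profile $\pi$ and a history $\mu$, the mean bid of agent $i$ is $z_i^\mu=\sum_s\pi_{is}a_{is}^\mu$. The mean, variance and third cumulant of the total bid are
$$m^\mu=\sum_iz_i^\mu,\qquad V^\mu=L+\sum_i\bigl(1-(z_i^\mu)^2\bigr),\qquad\kappa^\mu=2\sum_i\bigl((z_i^\mu)^3-z_i^\mu\bigr).$$
Thus $m=\mathbf a\pi$, $|m^\mu|\le N$, $L\le V^\mu\le2N$ and $|\kappa^\mu|\le\min(N,2V^\mu)$. Let $u$ be the uniform law on $\mathcal H$, and write $uf$ for the mean of a function $f$ under $u$.

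**Lemma 3.1.** *W.h.p., the table has the following properties.*

1. *$\|\mathbf a\|\le C\sqrt N$, and $\sum_\mu(\kappa^\mu)^2\le CN^2$ for every profile.*
2. *For every $\mu$, we have $|S^{-1}\sum_{i,s}a_{is}^\mu|\le2\sqrt{N\log N}$, and at least $N/4$ agents have $a_{i1}^\mu\ne a_{i2}^\mu$.*
3. *For all $i$ and $s\ne s'$, we have $|P^{-1}\sum_\mu a_{is}^\mu a_{is'}^\mu|\le N^{-1/3}$.*

*Proof.* Parts 2 and 3 follow from Hoeffding's inequality and a union bound.

For any $s,s',s''$, distinct or not, the $P\times N$ matrix $(a_{is}^\mu a_{is'}^\mu a_{is''}^\mu)$ consists of independent uniform signs. W.h.p. these $S^3$ matrices and $\mathbf a$ have norm at most $C\sqrt N$ [22, Theorem 4.4.5]. The vector $(\sum_i(z_i^\mu)^3)_\mu$ is obtained by applying these matrices to the vectors $(\pi_{is}\pi_{is'}\pi_{is''})_i$ and summing. Those vectors and $\pi$ have norm at most $\sqrt N$, which proves part 1. ∎

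The constant $\alpha_c$ enters only through the following proposition, proved in Appendix A.

**Proposition 3.2.** *(i) If $\alpha<\alpha_c$, there is $c_1>0$ such that, w.h.p.,*
$$\sum_i\max_s(\mathbf a^{\mathsf T}D)_{is}\ge c_1N\|D\|\qquad\text{for all }D\in\mathbb R^P.$$
*This remains true for i.i.d. entries with any fixed bounded symmetric law of variance one.*

*(ii) If $\alpha>\alpha_c$, there is $c_2>0$ such that, w.h.p., every profile has $|m^\mu|\ge c_2\sqrt N$ for at least $c_2P$ histories.*

We now fix a table with the properties in Lemma 3.1 and Proposition 3.2. Let $\mathbb E_t$ denote expectation given $\mathcal F_t=\sigma(X_1,\dots,X_t)$. We write $m^\mu(t)$ for the mean under the profile $\pi(t)$ and set $m_t=m^{\mu_t}(t)$, with the same convention for $z,V,\kappa$. The *bias* is
$$\beta_t=\mathbb E_t\operatorname{sgn}A_t=-\mathbb E_tX_{t+1}.$$

We use the standard potential of exponential weights (see [6]):
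$$\Phi(D)=\frac1\gamma\sum_i\log\sum_s\exp\bigl(\gamma U_{is}(0)+\gamma(\mathbf a^{\mathsf T}D)_{is}\bigr),\qquad\Phi_t=\Phi(D(t)).$$
It is convex, and $\nabla\Phi(D(t))=m(t)$. Its increment in round $t$ is $\gamma^{-1}\sum_i\log\sum_s\pi_{is}(t)\exp(\gamma a_{is}^{\mu_t}X_{t+1})$. Hence, using Hoeffding's lemma for the second bound,
$$|\Phi_{t+1}-\Phi_t|\le N,\qquad\Phi_{t+1}-\Phi_t\le m_tX_{t+1}+\gamma N/2.\tag{3.1}$$

In $M$ rounds, each $\pi_{is}$ changes by a factor between $e^{-2\gamma M}$ and $e^{2\gamma M}$. Therefore, if $\gamma M\le1/2$, each $z_i^\mu$ changes by at most $4\gamma M$, and
$$|m^\mu(t+M)-m^\mu(t)|\le4\gamma MN,\qquad|\kappa^\mu(t+M)-\kappa^\mu(t)|\le16\gamma MN.\tag{3.2}$$

By (3.1), the drift of $\Phi$ is governed by $-m_t\beta_t$. The mean and the bias can have opposite signs, and the next lemma bounds this effect. Let $\psi(x)=\operatorname{erf}(x/\sqrt2)$.

**Lemma 3.3.** *There is an absolute constant $V_0$ such that, if $V_t\ge V_0$, then $\varepsilon_t=\beta_t-\psi(m_t/\sqrt{V_t})$ satisfies*
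$$|\varepsilon_t|\le C\bigl(|\kappa_t|V_t^{-3/2}+V_t^{-1}\bigr)\le CV_t^{-1/2},\tag{3.3}$$
*and*
$$m_t\beta_t\ge\sqrt{V_t}\,\bigl(\beta_t^2/6-2\varepsilon_t^2\bigr),\tag{3.4}$$
$$m_t^2\le2N(m_t\beta_t)_++C.\tag{3.5}$$

*Proof.* The estimate (3.3) is Lemma B.1. We drop the index $t$, put $x=m/\sqrt V$, and take $V_0$ so large that $|\varepsilon|\le1/6$. Note that $\psi(1)>2/3$.

If $|x|\ge1$, then $x\beta\ge|x|/2$. This gives (3.4), and also (3.5) because $|m|\le N$.

If $|x|<1$, concavity of $\psi$ on $[0,1]$ gives
$$x\beta\ge\tfrac23x^2-|x\varepsilon|\ge x^2/3-\varepsilon^2.$$
Since $\beta^2\le2x^2+2\varepsilon^2$, we obtain (3.4). Moreover $m^2=Vx^2\le3\sqrt V\,m\beta+3V\varepsilon^2$, which gives (3.5). ∎

The next lemma is the only place in the drift estimates where the nature of the history matters.

**Lemma 3.4.** *Let $B_t=\sum_{j=0}^{M-1}\mathbb E_t\beta_{t+j}^2$, and let $f:\mathcal H\to[0,1]$ be $\mathcal F_t$-measurable. Then*
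$$\mathbb E_tf(\mu_{t+M})\le2uf+2B_t,\qquad uf\le2\mathbb E_tf(\mu_{t+M})+2B_t,$$
*and $|\mathbb E_tf(\mu_{t+M})-uf|\le\sqrt{B_t}$.*

*Proof.* A sign with mean $\pm\beta$ has relative entropy between $\beta^2/2$ and $\beta^2$ with respect to a uniform sign. Let $\nu$ be the law of $\mu_{t+M}=(X_{t+1},\dots,X_{t+M})$ given $\mathcal F_t$. By the chain rule,
$$\sum_\mu\bigl(\sqrt{\nu(\mu)}-\sqrt{u(\mu)}\bigr)^2\le\mathrm{KL}(\nu\,\|\,u)\le B_t.$$
The first two claims follow from the pointwise bound $\nu\le2u+2(\sqrt\nu-\sqrt u)^2$ and the same bound with $u$ and $\nu$ exchanged. The third follows from Pinsker's inequality. ∎

For $b>0$, let $\mathcal B_t(b)=\{\mu:|m^\mu(t)|\ge b\sqrt N\}$. The history either enters this set, where the outcome is biased, or needs biased outcomes to avoid it.

**Lemma 3.5.** *For each $b>0$ there is $c_b>0$ such that, for large $N$, any $0\le L\le N$ and $\gamma M\sqrt N\le b/8$,*
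$$\sum_{j=0}^M\mathbb E_t\beta_{t+j}^2\ge c_b\,u(\mathcal B_t(b)).$$

*Proof.* Suppose that $\mu_{t+M}\in\mathcal B_t(b)$. Then $|m_{t+M}|\ge b\sqrt N/2$ by (3.2). If $V_{t+M}\le b^2N/16$, Chebyshev's inequality gives $|\beta_{t+M}|\ge1/2$. Otherwise, (3.3) gives $|\beta_{t+M}|\ge\psi(b/\sqrt8)-o(1)$.

Thus $\mathbb E_t\beta_{t+M}^2$ is at least a constant depending on $b$ times the conditional probability that $\mu_{t+M}\in\mathcal B_t(b)$. Now apply the second inequality of Lemma 3.4 to the indicator of $\mathcal B_t(b)$. ∎

Under (N), equations (3.1), (3.3) and (3.4) give
$$\mathbb E_t[\Phi_{t+1}-\Phi_t]\le-\frac{\sqrt L}6\beta_t^2+\frac{\gamma N}2+e_t,\tag{3.6}$$
where
$$e_t=C\min\bigl(L^{-1/2},\ (\kappa_t^2+N)L^{-5/2}\bigr).$$
Below $\alpha_c$, the set $\mathcal B_t(b)$ may consist of a single history. The error $L^{-1/2}$ is then too large, and we need the cancellation in Lemma 3.1(1).

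**Lemma 3.6.** *Assume (N) and $\gamma M\sqrt N\le1$. For all $t\ge0$ and $\ell\ge1$,*
$$\mathbb E_t[\Phi_{t+\ell}-\Phi_t]\le-\frac{\sqrt L}{12}\sum_{r=t}^{t+\ell-1}\mathbb E_t\beta_r^2+C\ell\bigl(\gamma N+NL^{-5/2}\bigr)+1.$$

*Proof.* We sum (3.6). The first $M$ errors contribute at most $CML^{-1/2}\le1$. For $r\ge t+M$, equation (3.2) gives
$$\kappa_r^2\le2\kappa^{\mu_r}(r-M)^2+CN.$$
Apply Lemma 3.4 at time $r-M$ to $f(\mu)=\kappa^\mu(r-M)^2/N^2$. Since $uf\le C/N$ by Lemma 3.1(1), we get
$$\mathbb E_t\kappa_r^2\le CN+CN^2\sum_{j=1}^M\mathbb E_t\beta_{r-j}^2.$$
The remaining errors therefore contribute at most
$$C\ell NL^{-5/2}+CN^2ML^{-5/2}\sum_{r=t}^{t+\ell-1}\mathbb E_t\beta_r^2.$$
By (N), we have $N^2M/L^3\to0$, so the coefficient of the last sum is at most $\sqrt L/12$. ∎

### 3.2. Proof of Theorem 2.2(i)

By Proposition 3.2(i),
$$\Phi(D)\ge c_1N\|D\|-N\|U(0)\|_\infty.\tag{3.7}$$
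Also $\Phi(0)\le N\|U(0)\|_\infty+\gamma^{-1}N\log S$, and convexity gives $\langle\nabla\Phi(D),D\rangle\ge\Phi(D)-\Phi(0)$. Hence
$$\|\nabla\Phi(D)\|\ge\frac{c_1N}2\quad\text{whenever}\quad\|D\|\ge R:=\frac2{c_1}\Bigl(2\|U(0)\|_\infty+\frac{\log S}\gamma\Bigr).\tag{3.8}$$
Take $b=c_1/(4\sqrt\alpha)$. Then $\mathcal B_t(b)$ is non-empty whenever $\|D(t)\|\ge R$.

Let $\ell=N^2(M+1)$ and suppose that $\|D(t)\|\ge R+\ell$. Since $D$ moves by a unit vector in each round, $u(\mathcal B_r(b))\ge1/P$ for all $r\in[t,t+\ell]$. Applying Lemma 3.5 to $N^2$ consecutive blocks of $M+1$ rounds gives $\sum_{r=t}^{t+\ell-1}\mathbb E_t\beta_r^2\ge cN$. By Lemma 3.6,
$$\mathbb E_t[\Phi_{t+\ell}-\Phi_t]\le-N\sqrt L\,\Bigl(c-C\frac{\gamma N^2M}{\sqrt L}-C\frac{N^2M}{L^3}\Bigr)+1\le-1,$$
provided that the constant in the condition on $\gamma$ is small enough.

We now use the exponential drift argument of Hajek [13]. Put $\lambda=1/(2N^2\ell^2)$. By (3.1) and the inequality $e^y\le1+y+y^2$ for $|y|\le1$,
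$$\mathbb E_te^{\lambda(\Phi_{t+\ell}-\Phi_t)}\le1-\lambda/2\qquad\text{if }\|D(t)\|\ge R+\ell.$$
If $\|D(t)\|<R+\ell$, then $\Phi_{t+\ell}$ is bounded by a constant that does not depend on $t$. Thus
$$\mathbb Ee^{\lambda\Phi_{t+\ell}}\le(1-\lambda/2)\,\mathbb Ee^{\lambda\Phi_t}+O(1),$$
and so $\sup_t\mathbb Ee^{\lambda\Phi_t}<\infty$. By (3.7), Markov's inequality and the Borel–Cantelli lemma, $\|D(t)\|=O(\log t)$ almost surely.

It remains to count words. For a word $w$ of length $k\le M$, define $n_t(w)$ and $n_t(w,x)$ by summing over the histories that end in $w$. Then
$$|n_t(w,x)-n_t(w)/2|\le\|D(t)\|_1/2,\qquad|n_t(wx)-n_t(w,x)|\le1,\tag{3.9}$$
the latter for $k<M$. The empty word has count $t$. Induction on $k$ gives $|n_t(w)-2^{-k}t|\le\|D(t)\|_1+2$. The first inequality in (3.9) then gives the same bound for $|n_t(\mu,x)-2^{-M-1}t|$. ∎

### 3.3. Proof of Theorem 2.2(ii)

By Proposition 3.2(ii), we have $u(\mathcal B_t(c_2))\ge c_2$ at all times. Lemma 3.5 yields
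$$\sum_{j=0}^M\mathbb E_t\beta_{t+j}^2\ge c\qquad\text{for all }t.\tag{3.10}$$
Summing (3.6), we obtain
$$\mathbb E_t[\Phi_{t+M+1}-\Phi_t]\le-c\sqrt L+(M+1)\bigl(\gamma N/2+CL^{-1/2}\bigr)\le-\frac c2\sqrt L,$$
provided that the constant in the condition on $\gamma$ is small enough. The increments are bounded, so the strong law for martingales gives
$$\limsup_{t\to\infty}\Phi_t/t\le-c\sqrt L/\log N\qquad\text{almost surely}.\tag{3.11}$$
On the other hand, Lemma 3.1(2) gives
$$\Phi_t\ge S^{-1}\sum_{i,s}U_{is}(t)\ge-N\|U(0)\|_\infty-2\sqrt{N\log N}\,\|D(t)\|_1.$$
This proves the bound on $\theta_t$.

Suppose now that $\alpha<2\alpha_c$. For a word $w$ of length $M-1$, let $+w$ and $-w$ denote the two histories that end in $w$. The matrix with entries $(a_{is}^{+w}-a_{is}^{-w})/\sqrt2$ has $P/2$ rows, so Proposition 3.2(i) applies to it. Thus, w.h.p., $\sum_i\max_s(\mathbf a^{\mathsf T}D')_{is}\ge0$ for every $D'$ that satisfies $D'^{\,+w}=-D'^{\,-w}$ for all $w$.

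Take $D'^{\,\pm w}=\pm\bigl(D^{+w}(t)-D^{-w}(t)\bigr)/2$. Then
$$\Phi_t\ge-N\|U(0)\|_\infty-N\sum_w|D^{+w}(t)+D^{-w}(t)|.$$
By (3.11), the last sum grows linearly in $t$. Its terms equal $|n_t(w,1)-n_t(w,-1)|$. By (3.9), each term is within $2$ of the absolute difference between the counts of the two histories that begin with $w$. This proves the last claim. ∎

## 4. Proofs of Theorems 2.4 and 2.5

### 4.1. Proof of Theorem 2.4

Let $\pi[D]$ be the logit profile with scores $\mathbf a^{\mathsf T}D$. By (3.7), $\Phi$ has a minimiser $D^*$, and $\pi^*=\pi[D^*]$ satisfies $\mathbf a\pi^*=0$. For every $D$ and every profile $\pi'$ with $\mathbf a\pi'=0$,
$$\sum_i\mathrm{KL}(\pi_i'\,\|\,\pi_i[D])=\gamma\Phi(D)+\sum_{i,s}\pi'_{is}\log\pi'_{is}.$$
Taking $D=D^*$ shows that $\pi^*$ is the unique maximiser of the entropy. Taking $\pi'=\pi^*$ and using Pinsker's inequality and convexity gives
$$\|\pi(t)-\pi^*\|^2\le2\gamma\bigl(\Phi_t-\Phi(D^*)\bigr)\le2\gamma\|m(t)\|\,\|D(t)-D^*\|.\tag{4.1}$$

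Write $\operatorname{av}y_t=\limsup_TT^{-1}\sum_{t<T}y_t$. Since $\Phi\ge0$, Lemma 3.6 with $\ell\to\infty$ gives
$$\operatorname{av}\mathbb E\beta_t^2\le C\bigl(\gamma NL^{-1/2}+NL^{-3}\bigr)=o\bigl(1/(NM)\bigr).\tag{4.2}$$

Fix a small $b>0$. By Lemma 3.5 and (4.2),
$$\operatorname{av}\mathbb P(\mathcal B_t(b)\ne\emptyset)\le P\operatorname{av}\mathbb E\,u(\mathcal B_t(b))=o(1).$$
If $\mathcal B_t(b)$ is empty, then $\|m(t)\|\le b\sqrt{NP}<c_1N/2$. By (3.8), both $D(t)$ and $D^*$ then have norm less than $R=2\log S/(c_1\gamma)$, so (4.1) is at most $CbN$. In all cases $\|\pi(t)-\pi^*\|^2\le2N$. Since $b$ is arbitrary,
$$\operatorname{av}\mathbb E\|\pi(t)-\pi^*\|^2=o(N).\tag{4.3}$$

Next, $\mathbb EA_t^2=\mathbb Em_t^2+\mathbb EV_t$. By (3.1) and $\Phi\ge0$, we have $\operatorname{av}\mathbb E[m_t\beta_t]\le\gamma N/2=o(1)$. Also $m_t\beta_t\ge-CL^{-1/2}$ by Lemma 3.3. Hence $\operatorname{av}\mathbb E(m_t\beta_t)_+=o(1)$, and (3.5) gives $\operatorname{av}\mathbb Em_t^2=o(N)$.

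For the variance, let $f(\mu)=N^{-1}\sum_iz_i^\mu(t)^2$. Then
$$V_{t+M}=L+N-Nf(\mu_{t+M})+O(\gamma MN),$$
and $N\,uf=\|\pi(t)\|^2+O(N^{2/3})$ by Lemma 3.1(3). The last inequality of Lemma 3.4 gives
$$\bigl|\mathbb E_tV_{t+M}-(L+N-\|\pi^*\|^2)\bigr|\le N\sqrt{B_t}+2\sqrt N\,\|\pi(t)-\pi^*\|+o(N).$$
By (4.2), (4.3) and Jensen's inequality, the expectation of the right-hand side has time average $o(N)$.

For fake histories, include $\mu_0,\dots,\mu_t$ in $\mathcal F_t$. Then $\mu_{t+M}$ is uniform given $\mathcal F_t$, so Lemma 3.4 is trivial. The rest of the proof is unchanged. ∎

### 4.2. Proof of Theorem 2.5

As in the proof of Lemma 3.4, the chain rule gives
$$\frac1{2T}\sum_{t<T}\mathbb E\beta_t^2\le h_T\le\frac1T\sum_{t<T}\mathbb E\beta_t^2.$$
The proof of (3.10) did not use (N). Since $T\ge M+1$, part (ii) follows.

For (i), the agents themselves supply the variance. Put $K=\log S+3$, and let $\tau$ be the minimum of $T$ and the first time at which $\Phi_t>KN/\gamma$.

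For $t<\tau$, equation (3.7) and Lemma 3.1(1) give $\|\gamma U(t)\|^2\le CN$. Hence all but $N/8$ of the agents have $\min_s\pi_{is}(t)\ge c$. By Lemma 3.1(2), it follows that $V_t\ge cN$. Lemma 3.3 now gives, for $t<\tau$,
$$G_t:=m_t\beta_t+1\ge c\sqrt N\beta_t^2,\qquad m_t^2\le2NG_t+C.\tag{4.4}$$

Consider the martingale $Y_t=\sum_{r<t}m_r(X_{r+1}+\beta_r)$. By (3.1) and $\gamma N\ge1$,
$$\Phi_\tau+\sum_{t<\tau}G_t\le\Phi_0+T(1+\gamma N/2)+Y_\tau\le(K-1)N/\gamma+Y_\tau.\tag{4.5}$$
Both terms on the left are non-negative, so $\mathbb E\sum_{t<\tau}G_t\le KN/\gamma$. By (4.4),
$$\mathbb EY_\tau^2\le\mathbb E\sum_{t<\tau}m_t^2\le2KN^2/\gamma+CT.$$
If $\tau<T$, then (4.5) forces $Y_\tau>N/\gamma$. Chebyshev's inequality gives $\mathbb P(\tau<T)\le C\gamma$. Using (4.4) once more,
$$h_T\le\frac C{T\sqrt N}\,\mathbb E\sum_{t<\tau}G_t+\mathbb P(\tau<T)\le C\gamma\sqrt N.\qquad∎$$

## Appendix A. Some convex geometry

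We prove Proposition 3.2. In this appendix, probabilities refer to the table and to auxiliary Gaussian vectors.

Let $g$ be a standard Gaussian vector in $\mathbb R^n$. For a closed convex cone $\mathcal C$, let $W(\mathcal C)$ be the length of the projection of $g$ on $\mathcal C$, so that
$$W(\mathcal C)^2=\sup_{x\in\mathcal C}\bigl(2\langle g,x\rangle-\|x\|^2\bigr).$$
The *statistical dimension* [1] of $\mathcal C$ is $\delta(\mathcal C)=\mathbb EW(\mathcal C)^2$.

We use three published results. In the first two, the matrix $\Pi$ has i.i.d. entries with a fixed bounded symmetric law of variance one.

**(OT)** [18, Theorems I and II]. Let $\Pi$ be $d\times n$, where $n\to\infty$ and $d/n$ tends to a limit in $(0,1)$. Fix $\epsilon>0$.

* If $\mathcal C$ is a closed convex cone with $\delta(\mathcal C)\ge(1+\epsilon)d$, then w.h.p. $\mathcal C$ contains a non-zero vector of $\ker\Pi$.
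* If $E$ is a compact convex subset of the unit ball and $\mathscr E:=\mathbb E\min_{x\in E}(\sqrt d\|x\|+\langle g,x\rangle)\ge\epsilon\sqrt d$, then w.h.p. $\min_{x\in E}\|\Pi x\|\ge\mathscr E/2$.

**(RV)** [19, Theorem 1.1]. If $\Pi$ is $n\times d$ with $n\ge(1+\epsilon)d$, then its least singular value is at least $c\sqrt n$ with probability at least $1-2e^{-cn}$. Here $c>0$ depends on $\epsilon$ and on the law of the entries.

**(BLM)** [3, Theorem 6.7, applied to $-Z$]. Let $Z$ be a function of independent variables, and let $Z_j$ be its supremum over the $j$-th variable. If $\sum_j(Z_j-Z)^2\le v$, then $\mathbb P(Z<\mathbb EZ-y)\le e^{-y^2/(2v)}$ for $y>0$.

For $0\le\eta<1/S$, let $\Delta_\eta=\{p\in\Delta:\min_sp_s\ge\eta\}$, and let $\mathcal C_\eta$ be the cone generated by $\Delta_\eta^N$. Define $\alpha_\eta$ by (2.1) with $\Delta_\eta$ in place of $\Delta$, so that $\alpha_0=\alpha_c$.

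**Lemma A.1.** *We have $W(\mathcal C_\eta)^2/N\to\alpha_\eta$ in $L^1$. Moreover, $\alpha_\eta\to\alpha_c$ as $\eta\to0$, and $\alpha_c\le(S-1)/2$.*

*Proof.* Put $f_\eta(\lambda,y)=\max_{p\in\Delta_\eta}(2\lambda\langle y,p\rangle-\lambda^2\|p\|^2)$. Splitting $g$ into blocks $g_i\in\mathbb R^S$, we have
$$W(\mathcal C_\eta)^2=\sup_{\lambda\ge0}\sum_if_\eta(\lambda,g_i).$$
Since $f_\eta(0,y)=0$ and $f_\eta(\lambda,y)\le2\lambda\|y\|-\lambda^2/S$, we may restrict $\lambda$ to a fixed compact interval, both in the definition of $\alpha_\eta$ and, w.h.p., in the last supremum. There, $f_\eta(\lambda,y)$ is Lipschitz in $(\lambda,\eta)$ with constant $C(1+\|y\|)$. This gives continuity in $\eta$, and convergence in probability by the uniform law of large numbers. The bound $W(\mathcal C_\eta)^2\le\|g\|^2$ gives uniform integrability.

The cone $\mathcal C_0$ lies in the subspace where $\sum_sx_{is}$ does not depend on $i$, which has dimension $N(S-1)+1$. Let $\mathcal C_0^\circ$ be its polar cone in this subspace. Vectors of $\mathcal C_0$ have non-negative entries, so $-\mathcal C_0\subset\mathcal C_0^\circ$. Moreau's orthogonal decomposition gives
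$$2\delta(\mathcal C_0)\le\delta(\mathcal C_0)+\delta(\mathcal C_0^\circ)=N(S-1)+1.\qquad∎$$

*Proof of Proposition 3.2(i).* Choose $\eta>0$ with $\alpha<\alpha_\eta$. By (OT) and Lemma A.1, w.h.p. there is $\pi^\circ\in\Delta_\eta^N$ with $\mathbf a\pi^\circ=0$. For $y=\mathbf a^{\mathsf T}D$ we have $\langle\pi^\circ,y\rangle=0$, and hence
$$\sum_i\max_sy_{is}=\sum_{i,s}\pi^\circ_{is}\bigl(\max_{s'}y_{is'}-y_{is}\bigr)\ge\eta\sum_i\sum_{j=1}^{\lfloor S/2\rfloor}|y_{i,2j-1}-y_{i,2j}|=\eta\|\mathbf bD\|_1.$$
Here $\mathbf b$ is an $N\lfloor S/2\rfloor\times P$ matrix with i.i.d. bounded symmetric entries of variance $2$.

It remains to show that $\|\mathbf bD\|_1\ge cN\|D\|$. This is a known estimate of Kashin type [16], and we include a short derivation. By Lemma A.1, $\alpha<\lfloor S/2\rfloor$. Thus (RV) applies to $\mathbf b/\sqrt2$ with any given $\lfloor\epsilon N\rfloor$ rows deleted, with constants that are uniform for small $\epsilon$.

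For $\epsilon$ small enough, a union bound shows that w.h.p. all these submatrices have least singular value at least $c\sqrt N$. Delete the rows where $|\mathbf bD|$ is largest. Some remaining coordinate has absolute value at least $c\|D\|$, so the same is true of every deleted coordinate. The estimate follows. ∎

*Proof of Proposition 3.2(ii).* Fix $\alpha'$ with $\alpha_c<\alpha'<\min(\alpha,S)$. Let $\mathbf a'$ consist of $d=\lceil\alpha'N\rceil$ given rows of $\mathbf a$, and put $F=\min_{\pi\in\Delta^N}\|\mathbf a'\pi\|$.

Every $x\in E=N^{-1/2}\Delta^N$ satisfies $S^{-1/2}\le\|x\|\le1$ and $\langle g,x\rangle\ge-W\|x\|$, where $W=W(-\mathcal C_0)$. By Lemma A.1,
$$\mathscr E\ge S^{-1/2}\,\mathbb E(\sqrt d-W)_+-\mathbb E(W-\sqrt d)_+\ge c\sqrt N.$$
By (OT), there is $c_3>0$ such that $F\ge4c_3N$ w.h.p.

We need an exponentially small failure probability. Let $Z=\sqrt{F^2+N}$, so that $\mathbb EZ\ge3c_3N$. Let $\pi$ attain $F$, and put $m=\mathbf a'\pi$. Changing the sign of $a_{is}^\mu$ increases $F^2$ by at most $4|m^\mu|\pi_{is}+4\pi_{is}^2$, and increases $Z$ by at most this quantity divided by $2Z$. The sum in (BLM) is therefore at most
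$$\frac8{Z^2}\sum_{\mu,i,s}\bigl((m^\mu)^2\pi_{is}^2+\pi_{is}^4\bigr)\le\frac{8N(F^2+d)}{F^2+N}\le CN.$$
It follows that $\mathbb P(F\le c_3N)\le e^{-cN}$.

Choose $\epsilon>0$ so small that $(1-\epsilon)\alpha>\alpha'$ and $\binom P{\lfloor\epsilon P\rfloor}\le e^{cN/2}$. By a union bound, w.h.p. $\sum_{\mu\notin J}(m^\mu)^2\ge c_3^2N^2$ for every profile and every set $J$ of $\lfloor\epsilon P\rfloor$ histories. Taking for $J$ the histories where $|m^\mu|$ is largest, we find at least $\epsilon P$ histories with $|m^\mu|\ge c_3N/\sqrt P$. ∎

## Appendix B. A technical lemma

The following is a form of the classical Edgeworth estimate for sums of independent indicators (see [21]). We include a proof because the dependence on $\kappa$ is essential.

**Lemma B.1.** *Let $A$ be the sum of an odd number of independent signs, with mean $m$, variance $V$ and third cumulant $\kappa$. If $V$ exceeds an absolute constant, then*
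$$\bigl|\mathbb E\operatorname{sgn}A-\psi(m/\sqrt V)\bigr|\le C\bigl(|\kappa|V^{-3/2}+V^{-1}\bigr),$$
*where $C$ is absolute.*

*Proof.* Let $\chi(y)=\mathbb Ee^{\mathrm iyA}$. For every odd integer $k$, we have $\int_0^{\pi/2}\frac{\sin ky}{\sin y}\,dy=\frac\pi2\operatorname{sgn}k$. This and Fourier inversion for the Gaussian law give
$$\mathbb E\operatorname{sgn}A=\frac2\pi\int_0^{\pi/2}\frac{\operatorname{Im}\chi(y)}{\sin y}\,dy,\qquad\psi(m/\sqrt V)=\frac2\pi\int_0^\infty\frac{\operatorname{Im}e^{\mathrm imy-Vy^2/2}}y\,dy.$$

A sign of variance $v$ has a characteristic function of modulus $(1-v\sin^2y)^{1/2}$. Hence $|\chi(y)|\le\exp(-\frac12V\sin^2y)$, and the range $y\ge V^{-1/3}$ contributes $O(1/V)$ to both integrals.

A centred sign of variance $v$ has fourth moment at most $4v$. Expanding the logarithm of each factor of $\chi$ gives, for $y\le V^{-1/3}$,
$$\chi(y)=\exp\bigl(\mathrm imy-Vy^2/2-\mathrm i\kappa y^3/6+O(Vy^4)\bigr).$$
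Since $|\kappa|\le2V$, the last two terms in the exponent are bounded. Therefore
$$\bigl|\chi(y)-e^{\mathrm imy-Vy^2/2}\bigr|\le C\bigl(|\kappa|y^3+Vy^4\bigr)e^{-Vy^2/2}.$$
Dividing by $\sin y\ge2y/\pi$ and integrating gives $O(|\kappa|V^{-3/2}+V^{-1})$. Finally, $|1/\sin y-1/y|\le Cy$, so replacing $\sin y$ by $y$ costs $O(1/V)$. ∎

## References

[1] D. Amelunxen, M. Lotz, M. B. McCoy and J. A. Tropp. Living on the edge: phase transitions in convex programs with random data. *Inf. Inference* **3** (2014), 224–294.

[2] W. B. Arthur. Inductive reasoning and bounded rationality. *Amer. Econ. Rev.* **84** (1994), 406–411.

[3] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.

[4] A. Cavagna. Irrelevance of memory in the minority game. *Phys. Rev. E* **59** (1999), R3783.

[5] A. Cavagna, J. P. Garrahan, I. Giardina and D. Sherrington. Thermal model for adaptive competition in a market. *Phys. Rev. Lett.* **83** (1999), 4429.

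[6] N. Cesa-Bianchi and G. Lugosi. *Prediction, Learning, and Games.* Cambridge University Press, 2006.

[7] D. Challet and M. Marsili. Phase transition and symmetry breaking in the minority game. *Phys. Rev. E* **60** (1999), R6271.

[8] D. Challet and M. Marsili. Relevance of memory in minority games. *Phys. Rev. E* **62** (2000), 1862.

[9] D. Challet, M. Marsili and R. Zecchina. Statistical mechanics of systems with heterogeneous agents: minority games. *Phys. Rev. Lett.* **84** (2000), 1824.

[10] D. Challet, M. Marsili and Y.-C. Zhang. Modeling market mechanism with minority game. *Physica A* **276** (2000), 284.

[11] D. Challet and Y.-C. Zhang. Emergence of cooperation and organization in an evolutionary game. *Physica A* **246** (1997), 407.

[12] A. C. C. Coolen. Generating functional analysis of minority games with real market histories. *J. Phys. A* **38** (2005), 2311.

[13] B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. Appl. Probab.* **14** (1982), 502–525.

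[14] J. A. F. Heimel and A. C. C. Coolen. Generating functional analysis of the dynamics of the batch minority game with random external information. *Phys. Rev. E* **63** (2001), 056121.

[15] K. H. Ho, W. C. Man, F. K. Chow and H. F. Chau. Memory is relevant in the symmetric phase of the minority game. *Phys. Rev. E* **71** (2005), 066120.

[16] A. E. Litvak, A. Pajor, M. Rudelson, N. Tomczak-Jaegermann and R. Vershynin. Euclidean embeddings in spaces of finite volume ratio via random matrices. *J. Reine Angew. Math.* **589** (2005), 1–19.

[17] M. Marsili, D. Challet and R. Zecchina. Exact solution of a modified El Farol's bar problem: efficiency and the role of market impact. *Physica A* **280** (2000), 522.

[18] S. Oymak and J. A. Tropp. Universality laws for randomized dimension reduction, with applications. *Inf. Inference* **7** (2018), 337–446.

[19] M. Rudelson and R. Vershynin. Smallest singular value of a random rectangular matrix. *Comm. Pure Appl. Math.* **62** (2009), 1707–1739.

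[20] R. Savit, R. Manuca and R. Riolo. Adaptive competition, market efficiency, and phase transitions. *Phys. Rev. Lett.* **82** (1999), 2203.

[21] J. V. Uspensky. *Introduction to Mathematical Probability.* McGraw-Hill, 1937.

[22] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
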